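\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}

\numberwithin{equation}{section}
\newtheorem{prp}{Proposition}[section]
\newtheorem{lmm}[prp]{Lemma}
\newtheorem{mythm}{Theorem}
\newtheorem{mycrl}[mythm]{Corollary}

\def\a{\mathbf a}
\def\C{\mathbb C}\def\E{\mathbb E}\def\K{\mathbb K}
\def\P{\mathbb P}\def\Q{\mathbb Q}\def\Z{\mathbb Z}
\def\O{\mathcal O}\def\cA{\mathcal A}\def\cZ{\mathcal Z}
\def\M{\overline{\mathfrak M}}\def\cM{\overline{\mathcal M}}
\def\fJ{\mathfrak J}\def\fm{\mathfrak m}
\def\al{\alpha}\def\be{\beta}\def\eps{\varepsilon}\def\si{\sigma}\def\ze{\zeta}
\def\ev{\mathrm{ev}}\def\vir{\mathrm{vir}}\def\ch{\mathrm{ch}}\def\td{\mathrm{td}}
\def\lr#1{\langle#1\rangle}
\def\br#1{[\![#1]\!]}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\Res}{Res}

\begin{document}

\title{The Genus One Quantum K-Invariants\\ of Calabi-Yau Complete Intersections}
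\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We lift the genus 1 mirror formula of Zinger and Popa for projective Calabi-Yau complete
intersections to K-theory. The new formula holds in every dimension. It gives the genus~1
quantum K-invariants of positive degree, with any power of the Hodge bundle and any
permutation-equivariant descendant insertions from the ambient space, in terms of a
hypergeometric and a $q$-hypergeometric series. The cohomological formula is the part that does
not oscillate with the power of the Hodge bundle. We deduce the result from an identity valid for
every smooth projective variety with nef canonical class. For complete intersection threefolds, it
becomes a closed multiple-cover formula.
\end{abstract}

\tableofcontents

\section{K-Theoretic Mirror Formulas}\label{intro_sec}

The genus 1 Gromov-Witten invariants of projective Calabi-Yau hypersurfaces were computed by
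Zinger \cite{Z1,Z2}, and those of complete intersections by Popa \cite{Po}. A second proof follows
from \cite{KL} and \cite{CFK}. The quantum K-invariants of Givental and Lee \cite{Gi,Le} are
holomorphic Euler characteristics on the same moduli spaces. In genus~0, they satisfy a mirror
theorem \cite{Gi5,Gi8} and, for Calabi-Yau threefolds, a multiple-cover formula \cite{JM,GS,ChL}.
In positive genus, Givental \cite{Gi9} expresses them through twisted cohomological potentials by a
sum over graphs, extending the genus~0 theorem of \cite{GT}. In genus~1, the case of a point is
solved in \cite{LQ}, and Tang \cite{Ta} gives a reconstruction formula for descendants.
To our knowledge, no genus~1 mirror formula for the quantum K-invariants of
Calabi-Yau complete intersections has been available. We obtain one below. The theorems of
\cite{Po} and \cite{Gi5,Gi8} are inputs to the proof, and our way of cutting a symmetric curve into
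pieces comes from \cite{GT,Gi9}.

For a smooth complex projective variety $X$, let $\K$ be the quotient of $K(X)\otimes\C$ by
numerical equivalence. We identify its elements with their Chern characters. Let $\Lambda$ be the
ring of power series in the Novikov monomials $Q^\be$ and auxiliary variables $u_1,\ldots,u_N$,
and $\fm$ the ideal of series without constant term. Tensor products with $\Lambda$ are completed.
We extend the Adams operations $\Psi^r$ by
$$Q^\be\mapsto Q^{r\be},\qquad u_i\mapsto u_i^r,\qquad q\mapsto q^r,\qquad z\mapsto rz;$$
they fix complex scalars. An \textsf{input} $t=t(q)$ is a power series in $u_1,\ldots,u_N$ without
constant term and with coefficients in $K(X)[q^{\pm1}]$. On a space of stable maps with $k$ unordered
marked points, and possibly other marked points, it defines the class
$t^{[k]}=\bigotimes_i\ev_i^*t(L_i)$. The product is over the unordered points and $L_i$ are their
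cotangent lines. With $\E$ denoting the Hodge line bundle, set
\begin{equation}\label{F_e}
F_j(t)=\sum_{\be\ne0}\sum_{k\ge0}Q^\be\,
\chi\big([\M_{1,k}(X,\be)/S_k],\O^{\vir}\otimes\E^j\otimes t^{[k]}\big),\qquad j\in\Z.
\end{equation}
Thus, $F_0(0)$ generates the numbers $\chi(\M_{1,0}(X,\be),\O^{\vir})$. The coefficient of
$u_1\cdots u_N$ in $F_j(\sum u_it_i)$ generates the ordinary $N$-point descendant invariants.

Let $X_\a\subset\P^{n-1}$ be a smooth complete intersection of multi-degree $\a=(a_1,\ldots,a_l)$,
with $\sum a_k=n$ and of dimension $m=n-1-l\ge1$. We take $t$ from $\P^{n-1}$. By deformation
invariance, we may assume that $X_\a$ is very general. Then $\K=\C[P]/(1-P)^{m+1}$, where
$P=\O(-1)=e^{-H}$. Define
\begin{gather*}
\mathcal F(w,x)=\sum_{d\ge0}x^d\,\frac{\prod_{k=1}^l\prod_{r=1}^{a_kd}(a_kw+r)}{\prod_{r=1}^d(w+r)^n},
\qquad \mathbf MF=\Big(1+\frac xw\frac{d}{dx}\Big)\frac{F(w,x)}{F(0,x)},\\
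I_p(x)=\mathbf M^p\mathcal F(0,x),\qquad
\rho(x)=\partial_w\log\mathcal F(w,x)\big|_{w=0},\qquad \a^\a=\prod_ka_k^{a_k}.
\end{gather*}
By \cite[Theorem 1]{Po}, the genus 1 GW-invariants $N_{1,d}$ of $X_\a$ are the coefficients of
\begin{equation}\label{Popa_e}\begin{split}
\mathcal G_\a(Q)={}&\frac{\log I_0(x)}{24}\int_{X_\a}\!c_m(X_\a)
+\frac{\rho(x)}{24}\int_{X_\a}\!Hc_{m-1}(X_\a)\\
&-\begin{cases}
\frac{m+1}{48}\log(1-\a^\a x)+\sum_{p=0}^{(m-1)/2}\frac{(m+1-2p)^2}8\log I_p(x),&m\text{ odd},\\[3pt]
\frac{m-2}{48}\log(1-\a^\a x)+\sum_{p=0}^{(m-2)/2}\frac{(m+1-2p)^2-1}8\log I_p(x),&m\text{ even},
\end{cases}
\end{split}\end{equation}
where $Q=xe^{\rho(x)}$.

The second series we need is
\begin{equation}\label{Jhg_e}
J(q)=\sum_{d\ge0}Q^d\,
\frac{\prod_{k=1}^l\prod_{r=1}^{a_kd}(1-P^{a_k}q^r)}{\prod_{r=1}^d(1-Pq^r)^n}\;
c(Pq^d,q)\,\exp\bigg(\sum_{k\ge1}\frac{\Psi^k\big(g(Pq^d)\big)}{k(1-q^k)}\bigg).
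\end{equation}
Here $g(y)$ and $c(y,q)-1$ are polynomials in $y$ of degree at most $m$, with coefficients in $\fm$
and $\Q[q^{\pm1}]\otimes\fm$, respectively. They are related to $t$ by the
\textsf{K-theoretic mirror map}
\begin{equation}\label{mirmap_e}
t(q)=\big[(1-q)(J(q)-1)\big]_+\,,
\end{equation}
where $[f]_+$ is the Laurent polynomial for which $f-[f]_+$ is regular at $0$ and vanishes at
$\infty$. In each degree in $Q,u_1,\ldots,u_N$, the right-hand side is $g(P)+(1-q)(c(P,q)-1)$ plus
terms already determined in lower degrees. Thus, every input $t$ determines a unique pair $(g,c)$.

The remaining notation depends only on $J$ as a function of $t$. For $\al\in K(X)$, let
$\partial_\al J$ be the coefficient of a new auxiliary variable $u$ in the series $J$ for the input
$t+u\al$. Define
\begin{gather*}
S(q)\al=(1-q)\,\partial_\al J(q),\qquad
\lr{\al_1,\ldots,\al_\nu}=\partial_{\al_2}\cdots\partial_{\al_\nu}\chi\big(X,\al_1J(0)\big)
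\quad(\nu\ge2),\\
\{\al_1,\al_2,\al_3,\al_4\}=\sum_i\lr{\al_1,\al_2,\phi_i}\lr{\phi^i,\al_3,\al_4},\qquad
\tau=-\Res_{z=0}\ \log J(e^z)\big|_{Q=0}\,dz,
\end{gather*}
where $(\phi_i)$ and $(\phi^i)$ are bases dual with respect to $\lr{\cdot,\cdot}$.
For any multilinear operation $A$ on $\K$, we define $A^{(r)}$ by
$$A^{(r)}(\Psi^r\al_1,\ldots,\Psi^r\al_\nu)=\Psi^r\big(A(\al_1,\ldots,\al_\nu)\big),\qquad\al_i\in\K,$$
and extend it linearly over series in $Q$, $u_i$, and $z$. In particular, $S^{(r)}(q)$ is a function
of $q^r$.

Let $w_1,\ldots,w_m$ be the Chern roots of $T^*X$. For a root of unity $\ze$ of order $r\ge2$, set
\begin{gather}
\label{Delta_e}
\Delta_\ze(z)=\exp\bigg(\sum_{i=1}^m\sum_{k=1}^{r-1}
\frac{e^{rz\partial_w}-e^{kz\partial_w}}{e^{rz\partial_w}-1}\log\big(1-\ze^ke^w\big)\Big|_{w=w_i}\bigg),\\
\label{v_e}
v_\ze(z)=S^{(r)}(e^{rz})^{-1}\big(\Delta_\ze(z)J(\ze e^z)\big).
\end{gather}
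The operator in \eqref{Delta_e} is expanded in powers of $z\partial_w$, and $\log$ is the principal
branch. For $X_\a$, we have $\sum_if(w_i)=nf(-H)-f(0)-\sum_kf(-a_kH)$.
We will see that the Laurent series $v_\ze$ has no pole at $z=0$. Finally, define
\begin{equation}\label{Z_e}\begin{aligned}
Z(\ze)&=\lr{v_\ze,v_\ze,v_\ze}^{(3)}\big|_{z=0}&&\text{if $\ze$ has order }3,\\
Z(\ze)&=\lr{v_\ze,v_\ze,\Psi^2v_{-1}}^{(4)}\big|_{z=0}&&\text{if $\ze$ has order }4,\\
Z(\ze)&=\lr{v_\ze,\Psi^2v_{\ze^2},\Psi^3v_{-1}}^{(6)}\big|_{z=0}&&\text{if $\ze$ has order }6,\\
Z(-e^z)&\equiv(1-4z)\{v,v,v,v\}^{(2)}+4z\lr{v,v,v,v}^{(2)}&&\text{mod }z^2,\text{ with }v=v_{-1}(z).
\end{aligned}\end{equation}
These values determine the sum of seven residues
\begin{equation}\label{R_e}
\mathcal R_j=\sum_{\substack{\ze^4=1\text{ or }\ze^6=1\\ \ze\ne1}}\Res_{q=\ze}\
\frac{q^j\big(Z(q)-Z(q)|_{Q=0}\big)}{(1-q^{-1})(1-q^{-4})(1-q^{-6})}\,\frac{dq}q\,.
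\end{equation}
Let $\varphi_2(r)=r^2\prod_{p|r}(1-p^{-2})$ be the number of surjections $\Z^2\to\Z/r$.

\begin{mythm}\label{main_thm}
For every Calabi-Yau complete intersection $X_\a\subset\P^{n-1}$, every input $t$ from $\P^{n-1}$,
and every $j\in\Z$,
$$F_j(t)=\sum_{r\ge1}\frac{\varphi_2(r)}r\,\Psi^r\big(\mathcal G_\a(Qe^{\tau_1})\big)+\mathcal R_j\,,$$
where $\tau_1$ is the coefficient of $H$ in $\tau$, and $\tau$ and $\mathcal R_j$ are formed from the
series \eqref{Jhg_e}.
\end{mythm}

The first term does not depend on $j$. The second is a combination of $(-1)^jj$ and of powers
$\ze^j$ with $\ze\ne1$. Thus, the invariants $F_j(0)$ determine the two terms separately, and the
first returns \eqref{Popa_e} by M\"obius inversion. Theorem~\ref{main_thm} is a case of the following
statement, in which $N_{1,\be}$ is the unpointed genus~1 GW-invariant of $X$; it is $0$ unless
$c_1(X)\cdot\be=0$.

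\begin{mythm}\label{gen_thm}
Let $X$ be a smooth projective variety with nef canonical class. Form $\tau$ and $\mathcal R_j$ from
the genus 0 generating function
\begin{equation}\label{J_e}
J(q)=1+\frac{t(q)}{1-q}+\frac1{1-q}\sum_{\be,k}Q^\be\,
\ev_{1*}\bigg(\frac{\O^{\vir}\otimes t^{[k]}}{1-qL_1}\bigg),
\end{equation}
where the pushforward is from $[\M_{0,1+k}(X,\be)/S_k]$. Then, for every input $t$ and every $j\in\Z$,
$$F_j(t)=\sum_{r\ge1}\frac{\varphi_2(r)}r\,
\Psi^r\bigg(\sum_{\be\ne0}N_{1,\be}\,Q^\be e^{\int_\be\tau}\bigg)+\mathcal R_j\,.$$
\end{mythm}

Our proof shows that $\mathcal R_j$ is the oscillating part of $F_j(t)$ for every smooth projective
$X$. We do not compute the remaining part when the canonical class is not nef.

If $m=1$, there are no rational curves in $X_\a$, and so $\mathcal R_j=0$. Let $\si_1(k)$ be the sum
of the divisors of $k$. The covers of degree $k$ contribute $\si_1(k)/k$ to $\mathcal G_\a$.
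Since $\sum_{r|k}\varphi_2(r)=k^2$, they contribute $\si_1(k)$ to $F_j(0)$, which is indeed the number
of their isomorphism classes.

If $m=3$, define the BPS numbers $n_{0,d}$ and $n_{1,d}$ by
$$N_{0,d}=\sum_{k|d}\frac{n_{0,d/k}}{k^3},\qquad
N_{1,d}=\sum_{k|d}\Big(\frac{\si_1(k)}k\,n_{1,d/k}+\frac{n_{0,d/k}}{12k}\Big).$$
In this case, all residues in \eqref{R_e} can be evaluated.

\begin{mycrl}\label{cy3_crl}
If $X_\a$ is a threefold, $d\ge1$, and $j\in\Z$, then
$$\chi\big(\M_{1,0}(X_\a,d),\O^{\vir}\otimes\E^j\big)
=\sum_{k|d}\Big(\si_1(k)\,n_{1,d/k}+\chi\big(\cM_{1,1},\E^j\otimes R_k(\E)\big)\,n_{0,d/k}\Big),$$
where $R_k(q)=q^2(q^k-q^{-k})-k^2q(1-q)^2(1-q^{-k})$.
\end{mycrl}

For example, $R_1(q)=(1-q)(1-3q)=\chi(\P^1,(1-q\O(1))^2)$. This agrees with the direct computation
for a line with a contracted elliptic tail. For $j=0$ and $k=1,2,3,4$, the coefficients of
$n_{0,d/k}$ are $1,-8,9,1$. With the numbers in \cite{LT} and \cite[Table 1]{Po}, this gives
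Table~\ref{chi_table}.

\begin{table}[ht]\centering
\begin{tabular}{c||c|c|c|c}
\hline
$d$&1&2&3&4\\ \hline
$X_5$&2875&586250&317841500&246184090500\\
$X_{24}$&1280&82048&15669248&3900572576\\
$X_{33}$&1053&44388&6437205&1144547334\\
$X_{223}$&720&16668&1618048&168285609\\
$X_{2222}$&512&5632&420864&25641376\\ \hline
\end{tabular}
\caption{The numbers $\chi(\M_{1,0}(X_\a,d),\O^{\vir})$ for the five threefolds}
\label{chi_table}
\end{table}

\section{Outline of the proof}\label{outline_sec}

Let $V$ be a K-theory class with an automorphism of finite order, and let $V_\eta$ be its
eigencomponents. Set
$$\tr V=\sum_\eta\eta\,\ch V_\eta,\qquad
\Theta(V)=\td(V_1)\prod_{\eta\ne1}\prod_x\big(1-\eta^{-1}e^{-x}\big)^{-1},$$
where $x$ runs over the Chern roots of $V_\eta$. Let $M$ be a proper Deligne-Mumford quotient stack
with a perfect obstruction theory, embedded in a smooth one. The virtual Kawasaki formula
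\cite{To,RS} states that
\begin{equation}\label{Kaw_e}
\chi(M,\O^{\vir}\otimes V)=\int_{[IM]^{\vir}}\Theta(T^{\vir}M)\,\tr V,
\end{equation}
where the inertia stack $IM$ carries the fixed part of the obstruction theory. Suppose a finite
cyclic group with generator $\si$ acts on $M$. Applying \eqref{Kaw_e} to the quotient, we find that
the trace of $\si$ on the left-hand side is the same integral over the \textsf{fixed stack} $M^\si$.
The latter parametrizes the points of $M$ together with an isomorphism to their $\si$-translates.

For $\be\ne0$, the forgetful maps $\M_{1,k}(X,\be)\to\M_{1,0}(X,\be)$ are flat and pull $\O^{\vir}$
back to $\O^{\vir}$ \cite{Le}. Thus, the coefficient of $Q^\be$ in $F_j(t)$ is
$\chi(\M_{1,0}(X,\be),\O^{\vir}\otimes\E^j\otimes\mathcal T)$, where $\mathcal T$ is the sum of the
pushforwards of the classes $t^{[k]}$. By \eqref{Kaw_e},
$$F_j(t)=\sum_\ze F_j^\ze,$$
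where $F_j^\ze$ comes from the automorphisms acting on $\E$ by $\ze$. Each coefficient of $F_j^\ze$
is $\ze^j$ times a polynomial in $j$. We compute $F_j^1$ in Section~\ref{mean_sec}. The next lemma
reduces the other terms to traces of automorphisms of elliptic curves. In Section~\ref{trace_sec}, we
show that any such trace is a quantum K-invariant of the quotient curve, with a class $v_\ze$
inserted at each branch point. The quotients have genus~0 in our case. The proofs are completed in
Section~\ref{comp_sec}.

For $\nu\ge1$, let $Z_\nu\in K(\cM_{1,\nu})\otimes\Lambda$ be the sum, over $\be\ne0$ and $k$, of the
pushforwards from $[\M_{1,\nu+k}(X,\be)/S_k]$ of $Q^\be\O^{\vir}\otimes t_\circ^{[k]}$. Here
$t_\circ^{[k]}$ is the pullback of $t^{[k]}$ by the map forgetting the $\nu$ ordered points.
Since $\cM_{1,1}=\P(4,6)$ with $\E=\O(1)$, we can write $Z_1=\widetilde Z(\E)$, with
$\widetilde Z(q)$ defined modulo $(1-q^4)(1-q^6)$.

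\begin{lmm}\label{red_lmm}
The class $Z_\nu$ is the pullback of $Z_1$, equivariantly with respect to the permutations of the
last $\nu-1$ points. For every $\ze\ne1$,
$$F_j^\ze=\Res_{q=\ze}\ \frac{q^j\widetilde Z(q)}{(1-q^{-1})(1-q^{-4})(1-q^{-6})}\,\frac{dq}q\,.$$
\end{lmm}

\begin{proof}
The map from the universal curve over $\M_{1,\nu+k}(X,\be)$ to the pullback of the universal curve
over $\cM_{1,\nu}$ contracts trees of rational curves. It therefore pushes $\O^{\vir}$ forward to the
pullback of $\O^{\vir}$, and the first claim follows by induction on $\nu$.
Since $R\pi_*\O=1-\E^{-1}$ for a family $\pi$ of genus~1 curves,
$$F_j(t)-F_{j-1}(t)=\chi\big(\cM_{1,1},\E^j\otimes Z_1\big)
=\sum_{\ze^{12}=1}\Res_{q=\ze}\ \frac{q^j\widetilde Z(q)}{(1-q^{-4})(1-q^{-6})}\,\frac{dq}q\,.$$
The residue at $\ze$ is $\ze^j$ times a polynomial in $j$. If $\ze\ne1$, the operator
$f(j)\mapsto f(j)-f(j-1)$ is injective on such functions. This gives the second claim.
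\end{proof}

\section{Traces on graph spaces}\label{trace_sec}

In this section, $X$ is any smooth projective variety.

\subsection{Graph spaces}

Let $B$ be a point or a smooth projective curve. Let $D\to B$ be a family of prestable curves with
marked points $p_1,\ldots,p_\nu$. The \textsf{graph space} $G(D)$ parametrizes stable maps
$\Sigma\to X\times D_b$, $b\in B$, with $\nu$ ordered and any number $k$ of unordered marked points.
The map $\Sigma\to D_b$ is required to be a contraction of trees of rational curves and to send the
$i$-th ordered point to $p_i$. We write $f$ for the map to $X$ and $\be$ for its class.
If $D$ is connected and stable of genus $g$, then $G(D)$ is the union of the base changes of the maps
$[\M_{g,\nu+k}(X,\be)/S_k]\to\cM_{g,\nu}$. For a disjoint union of families, it is the fiber product
over $B$.

We call the components of $\Sigma$ that are not contracted in $D_b$ the \textsf{main components}.
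The $i$-th ordered point is joined to a main component by a possibly empty chain of rational curves,
the \textsf{$i$-th chain}. The virtual tangent class of $G(D)$ relative to $B$ is
\begin{equation}\label{Tvir_e}
T^{\vir}=R\pi_*f^*TX+\mathfrak T(\Sigma)-\mathfrak T(D),\qquad
\mathfrak T=-R\pi_*\omega_{\log}^{-1}+\iota_*N.
\end{equation}
Here $\mathfrak T$ is the tangent class of the stack of pointed prestable curves, $\iota$ is the map
from the stack of curves with a chosen node, and $N$ is the line bundle of smoothings of this node.

Let $\Omega_D(\al_1,\ldots,\al_\nu)$ be the pushforward to $B$ of
$\sum Q^\be\O^{\vir}\otimes t^{[k]}\otimes\bigotimes_i\ev_i^*\al_i$.
Let $\Omega_D^\circ$ be the pushforward of $\sum Q^\be\O^{\vir}\otimes t_\circ^{[k]}$, where
$t_\circ^{[k]}$ is pulled back from the graph space without ordered points. The classes $t^{[k]}$ and
$t_\circ^{[k]}$ are canonically isomorphic away from the locus where an ordered point and an unordered
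point lie on a contracted component with three special points.

We also use $D=(\P^1;0,\infty)$, with the $\C^*$-action for which $T_0^*\P^1$ has character $q$. In
this case, we restrict to the open substack of $G(D)$ on which the chain at $\infty$ is empty, and
define pushforwards by localization. Let $\al_0$ be inserted at $0$ and $\al$ at $\infty$. Then
\begin{equation}\label{cap_e}
\Omega_D(\al_0,\al)=\chi\big(X,\al\cdot S(q)\al_0\big),\qquad
\Omega^\circ_D(\al)=\chi\big(X,\al\cdot J(q)\big).
\end{equation}
Indeed, the fixed loci are $X$ and the spaces $[\M_{0,2+k}(X,\be)/S_k]$, attached at $0$ by the first
point, with conormal bundle $qL_1$. This gives the first identity. In the second, the locus with
$(\be,k)=(0,1)$ contributes $t(q)/(1-q)$. The other loci contribute the sum in \eqref{J_e} by the string
equation \cite{Le}.

\subsection{A trace proposition}

Let $C\to B$ be a family of pointed prestable curves with an automorphism $\si$ of order $r$ over $B$.
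We assume that the marked points are exactly the points with nontrivial stabilizer; $\si$ may permute
them. Let $D=C/\lr\si$, marked by the branch points $p_1,\ldots,p_\nu$. Write $r=s_ib_i$, where $s_i$
is the number of points above $p_i$. Let $\eps_i$ be the eigenvalue of $\si^{s_i}$ on the cotangent
line of $C$ at such a point, and $z_i\in H^2(B)$ the first Chern class of this line. The order of
$\eps_i$ is $b_i$.

\begin{prp}\label{trace_prp}
The series \eqref{v_e} have no poles at $z=0$. In $H^*(B;\C)\otimes\Lambda$,
$$\tr_\si\Omega_C^\circ
=\ch\,\Omega_D^{(r)}\big((\Psi^{s_1}v_{\eps_1})(z_1),\ldots,(\Psi^{s_\nu}v_{\eps_\nu})(z_\nu)\big),$$
where the operation $\Psi^r$ in the definition of $\Omega_D^{(r)}$ acts on $K(B)$ as well.
\end{prp}

The first assertion is a form of the adelic property of $J$ found in \cite{GT}. We prove the
proposition by comparing $C$ with the trivial cover $C'=D\times\Z/r$, on which $\si$ acts by the cyclic
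shift. The fixed stack of $G(C')$ is the inertia stack $IG(D)$. By the K\"unneth formula, the trace of
$\si$ for $C'$, with $\al_i$ inserted at all points above $p_i$, is
$\ch\,\Psi^r\Omega_D(\al_1,\ldots,\al_\nu)$.

Let $\cZ\subset IG(D)$ consist of the pairs $(\Sigma,h)$ for which the automorphism $h$ is the identity
on all $\nu$ chains. A node at which $h$ acts nontrivially on $N$ persists in every deformation of the
pair, and so $\cZ$ is open and closed. Let $\Theta'$ be the Kawasaki integrand for $C'$ relative to $B$,
including the Novikov monomial and the trace on the input. For $x_1,\ldots,x_\nu$ in
$\cA=\K[[\psi,z]]\otimes\Lambda$, let
$$\br{x_1,\ldots,x_\nu}=(\cZ\to B)_*\Big(\Theta'\prod_i\ev_i^*x_i(\psi_i,z_i)\cap[\cZ]^{\vir}\Big),$$
where $\psi_i$ is the descendant class at the $i$-th ordered point.

We will repeatedly \textsf{integrate out} the part of a curve that lies beyond a node of the $i$-th
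chain. The stack of curves with such a node is a fiber product over $X$ of $\cZ$ with a stack of
two-pointed genus~0 maps with an automorphism. Its virtual class is the Gysin pullback of the product
of the two virtual classes. The class \eqref{Tvir_e} restricts to the sum of the classes of the two
parts and of one term $N-\ev^*TX$ for each node in the orbit. Thus, the Kawasaki integrand is the product
of the two integrands and of a series in the $\psi$-classes at the node and the Chern classes of $X$.
Integration over the outer factor then produces an insertion in $\cA$ at the $i$-th point of $\cZ$.
This insertion does not depend on $D$ or on the other insertions. It lies in $\fm\cA$, because a stable
two-pointed genus~0 map has positive degree or carries an unordered point.

\begin{lmm}\label{anc_lmm}
For each $x\in\cA$ and $b\mid r$, there is $\widehat x\in\K[[z]]\otimes\Lambda$, independent of $D$,
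such that
$$\br{x_1,\ldots,x_\nu}=\ch\,\Omega_D^{(r)}\big(\widehat x_1(z_1),\ldots,\widehat x_\nu(z_\nu)\big),$$
where $\widehat x_i$ is formed with $b=b_i$.
\end{lmm}

\begin{proof}
Cut each chain of a point of $IG(D)$ at the first node at which $h$ acts nontrivially on $N$, if there
is one, and integrate out the outer parts. This gives
$$\ch\,\Omega_D^{(r)}(\al_1,\ldots,\al_\nu)=\br{A\al_1,\ldots,A\al_\nu},$$
where $A:\K\to\cA$ is linear and $A\al\equiv\al$ mod $\fm$. We extend $A$ linearly in $z$ and $\Lambda$.

The cotangent line of $D$ at $p_i$ has class $b_iz_i$. The difference $\psi_i-b_iz_i$ is the class of the
virtual divisor of curves with a chosen node on the $i$-th chain. Thus, an insertion $(\psi-bz)x'$ can
be replaced by an insertion in $\fm\cA$, which depends $\Lambda$-linearly on $x'$. Every $x\in\cA$ has
the form $A(x|_{\psi=bz})+(\psi-bz)x'+x''$ with $x''\in\fm\cA$. The lemma follows by iteration.
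\end{proof}

\subsection{Comparison with the trivial cover}

\begin{lmm}\label{loc_lmm}
There are elements $x_{r,\eps}\in\cA$, independent of $C$, such that
$$\tr_\si\Omega_C^\circ=\br{x_{r,\eps_1},\ldots,x_{r,\eps_\nu}}.$$
\end{lmm}

\begin{proof}
A point of $G(C)^\si$ is a stable map from a curve $\Sigma$ together with an automorphism
$\widehat\si$ of $\Sigma$ which covers $\si$ and preserves $f$.

\smallskip\noindent\emph{Tails.}
Consider the chain at a marked point above $p_i$. It is preserved by $\widehat\si^{s_i}$. Cut it at the
first node at which $\widehat\si^{s_i}$ acts nontrivially on $N$, if there is one, and do the same for its
translates. We call the outer parts \textsf{tails} and the rest, with the cut points marked, the
\textsf{trunk}. The cut nodes persist in deformations. Thus, $G(C)^\si$ is a disjoint union of fiber
products of the stack $\cZ_C$ of trunks with stacks of tails.

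On a trunk, $\widehat\si^{s_i}$ rotates each component of the chain with order exactly $b_i\ge2$.
A component of a chain with only three special points is fixed pointwise by $\widehat\si^{s_i}$,
so it lies in a tail. Therefore $t_\circ^{[k]}$ and $t^{[k]}$ agree at the unordered points of the trunk.
Integrating out the tails produces an insertion $1+y_i$ on $\cZ_C$, where $y_i\in\fm\cA$ depends only on
$r$ and $\eps_i$.

\smallskip\noindent\emph{Trunks.}
Let $h=\widehat\si^r$. Take the union of the components of a trunk that are fixed pointwise by $h$.
The \textsf{stem} consists of the connected components of this union that contain a main component.
The connected components of the rest of the trunk are its \textsf{branches}. We use the same terms for
the points of $\cZ$. The stem contains all chains. The group $\Z/r$ acts on it through $\widehat\si$,
freely except at the ordered marked points and the nodes of the chains. At those nodes the action is
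balanced. Thus, the stem is an admissible cover of its quotient. A branch is attached at a point with
trivial stabilizer or lies over a node of $C$, and so the branches form orbits of length $r$.

Fix the number $e$ of these orbits. Let $Y$ be the stack of trunks with a chosen branch in each orbit.
The map $Y\to\cZ_C$ is finite \'etale of degree $r^e$. Attaching the chosen branches, with the
automorphism $h$, to the quotient of the stem defines a map $Y\to\cZ$.

Conversely, the cover $C\to D$ induces an admissible cover of the stem of any point of $\cZ$. To construct
this cover in families is the same as to extract a $b_i$-th root of the smoothing parameter of each node
of the $i$-th chain. A point of $Y$ is then obtained by choosing one of the $r$ possible positions for
each branch. Thus, $Y$ is finite \'etale of degree $r^e$ over a root stack of $\cZ$.
These identifications are pulled back from the corresponding stacks of curves. The invariant parts of
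the relative obstruction theories $R\pi_*f^*TX$ correspond under them. Hence $[\cZ_C]^{\vir}$ and
$[\cZ]^{\vir}$ have the same flat pullback to $Y$. Since the two degrees are equal, it remains to compare
the integrands on $Y$.

\smallskip\noindent\emph{Integrands.}
The Novikov monomials and the traces on the input agree. So do the terms of \eqref{Tvir_e} that come from
the branches and from the nodes attaching them: for both covers, these are $r$ copies permuted cyclically,
with return map $h$.

For the stem, we use Grothendieck-Riemann-Roch for twisted curves \cite{Ch,Ts} in the following form.
Let $U$ be a vector bundle on the quotient of a family of admissible $\Z/r$-covers. Then
\begin{equation}\label{GRR_e}
\ch\,(R\pi_*U|_{\rm cover})_\eta-\ch\,R\pi_*U
=-\sum_i\ch(U|_{p_i})\,\frac{e^{k_i\psi_i/b_i}-1}{e^{\psi_i}-1}
+\iota_*\big(\ch(U)\,\gamma_\eta\big),
\end{equation}
where $\eta^r=1$ and $0\le k_i<b_i$ is defined by $\eta^{s_i}=\eps_i^{k_i}$. The last term involves only
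the nodes with nontrivial stabilizer. The class $\gamma_\eta$ is a series in the two $\psi$-classes at the
node, and depends only on $\eta$ and the local monodromy. The first term on the right is the generating
series of the differences of Bernoulli polynomials at $k_i/b_i$ and at $0$.

We apply \eqref{GRR_e} to the stem with $U=f^*TX$ and $U=\omega_{\log}^{-1}$, and to $C\to D$ with
$U=\omega_{\log}^{-1}$. Recall that $\omega_{\log}$ pulls back to $\omega_{\log}$ and is trivial at the marked
points. An orbit of nodes with trivial stabilizers contributes the same Chern characters to
$\iota_*N$ for both covers. The nodes of the chains contribute a further term of the form
$\iota_*\gamma$.

Use $\sum_{\eta^s=\eps^k}\log(1-\eta^{-1}e^w)=\log(1-\eps^{-k}e^{sw})$ and substitute $b-k$ for $k$.
The term at $p_i$ in \eqref{GRR_e} with $U=f^*TX$ then contributes the factor
$(\Psi^{s_i}\Delta_{\eps_i})(\psi_i/b_i)$ to $\Theta$. Let $\Delta^0_\eps$ be the series
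\eqref{Delta_e} for a trivial line bundle in place of $T^*X$. We conclude that the integrand for $C$ is
\begin{equation}\label{ratio_e}
\Theta'\cdot\prod_i\bigg(\ev_i^*(\Psi^{s_i}\Delta_{\eps_i})(\psi_i/b_i)\,
\frac{(\Psi^{s_i}\Delta^0_{\eps_i})(z_i)}{(\Psi^{s_i}\Delta^0_{\eps_i})(\psi_i/b_i)}\,
\exp(\iota_{i*}\gamma_i)\bigg).
\end{equation}
Here $\iota_i$ is the virtual divisor of curves with a chosen node on the $i$-th chain. The class
$\gamma_i$ is a series in the $\psi$-classes and the Chern classes of $X$ at this node, and it depends
only on $r$ and $\eps_i$.

By the self-intersection formula for a normal crossings divisor, $\exp(\iota_{i*}\gamma_i)$ is a sum over
the strata with any number of chosen nodes on the $i$-th chain. Each chosen node carries the factor
$(e^{c_1(N)\gamma_i}-1)/c_1(N)$. In every term with at least one chosen node, we integrate out everything
beyond the innermost one. This includes $1+y_i$ and the factors of \eqref{ratio_e} at the marked point.
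The total is an insertion at the $i$-th point of $\cZ$ that depends only on $r$ and $\eps_i$.
\end{proof}

If $\nu=0$, this proof says that the integrands for $C$ and $C'$ agree. Thus,
\begin{equation}\label{free_e}
\tr_\si\Omega_C=\ch\,\Psi^r\Omega_D\qquad\text{if $\lr\si$ acts freely on }C.
\end{equation}
Nothing is integrated out in this case, so \eqref{free_e} also holds for inputs whose coefficients are
pulled back from $D$ instead of $X$.

\subsection{Proof of Proposition~\ref{trace_prp}}

By Lemmas~\ref{anc_lmm} and~\ref{loc_lmm}, the stated identity holds with $\widehat x_{r,\eps}$ in place
of $\Psi^sv_\eps$. Here $r=sb$ and $b$ is the order of $\eps$. Since $\widehat x_{r,\eps}$ is a power series
in $z$, it suffices to show that $\widehat x_{r,\eps}=\Psi^sv_\eps$.

Let $C$ consist of $s$ copies of $(\P^1;0,\infty)$, permuted cyclically by $\si$, with $\si^s$ acting on
$T_0^*\P^1$ by $\eps$. Let $\C^*$ act on each copy with weight $z$ on $T_0^*\P^1$. Then
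$D=(\P^1;0,\infty)$, with weight $bz$. We restrict to the open substacks where the chains at $\infty$ are
empty. The proofs of the two lemmas consist of identities of classes and of proper pushforwards, so they
hold $\C^*$-equivariantly. They are compatible with localization, because for a normal weight $x$ the
quotient $\td(x)/x$ is the K-theoretic factor $(1-e^{-x})^{-1}$.

At $\infty$ there are no tails and no nodes, and $\psi_\infty/b=z_\infty=-z$. By \eqref{ratio_e}, the only
factor at this point is $(\Psi^s\Delta_{\eps^{-1}})(-z)$. Insert $\al\in K(X)$ at the $s$ points of $C$
above $\infty$. By \eqref{cap_e},
\begin{equation}\label{ident_e}
\Psi^s\chi\big(X,\al J(\eps e^z)\big)
=\chi^{(r)}\Big(\Psi^s\big(\al\,\Delta_{\eps^{-1}}(-z)\big)\cdot S^{(r)}(e^{bz})\,\widehat x_{r,\eps}(z)\Big).
\end{equation}

Substituting $b-k$ for $k$ in the definition of $\Delta_{\eps^{-1}}$, we find that
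$$\Delta_\eps(z)\,\Delta_{\eps^{-1}}(-z)=\theta_b,\qquad\text{where }
\theta_b=\prod_{i=1}^m\frac{1-e^{bw_i}}{1-e^{w_i}}\,.$$
By Hirzebruch-Riemann-Roch, $\chi(X,\al')=\chi^{(b)}(\theta_b\al')$ for all $\al'\in\K$. Hence the
left-hand side of \eqref{ident_e} is $\chi^{(r)}\big(\Psi^s(\al\theta_bJ(\eps e^z))\big)$.
The Euler pairing on $\K$ is nondegenerate, and so
$$S^{(r)}(e^{bz})\,\widehat x_{r,\eps}(z)=\Psi^s\big(\Delta_\eps(z)J(\eps e^z)\big)
=\Psi^s\big(S^{(b)}(e^{bz})v_\eps(z)\big)=S^{(r)}(e^{bz})\,(\Psi^sv_\eps)(z).$$
Since $S^{(r)}$ is the identity modulo $\fm$, this completes the proof.\qed

\section{The non-oscillating part}\label{mean_sec}

\begin{prp}\label{mean_prp}
If the canonical class of $X$ is nef, then
$$F_j^1=\sum_{r\ge1}\frac{\varphi_2(r)}r\,
\Psi^r\bigg(\sum_{\be\ne0}N_{1,\be}\,Q^\be e^{\int_\be\tau}\bigg).$$
\end{prp}

\subsection{Configurations on a smooth curve}

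For a smooth curve $D$, let $D[k]$ be the Fulton-MacPherson space of $k$ points on $D$.
For an input $t_D$ on $D$, set $\Xi(D)=\sum_k\chi([D[k]/S_k],t_D^{[k]})$.

\begin{lmm}\label{FM_lmm}
Suppose that $D$ is projective of genus 1. If the coefficients of $t_D$ have the same ranks and degrees
as the coefficients of $t$ have on a curve of class $\be$, then $\Xi(D)=e^{\int_\be\tau}$.
\end{lmm}

\begin{proof}
We use the universality argument of \cite{EGL}, and first allow any smooth projective $D$.
Apply \eqref{Kaw_e} and integrate out the branches on which the automorphism is nontrivial. This gives
$$\Xi(D)=\sum_k\frac1{k!}\int_{D[k]}\td(D[k])\prod_{i=1}^k\ev_i^*x(\psi_i),$$
where the coefficients of $x$ are universal expressions in the Chern characters of the coefficients of
$t_D$. The classes $\psi_i$ and $\td(D[k])$ are universal polynomials in the boundary divisors and the
pullbacks of $\omega=c_1(T^*D)$. By the blowup description of $D[k]$ in \cite{FM}, such a polynomial pushes
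forward to a universal combination of polydiagonals in $D^k$, multiplied by powers of $\omega$.
Thus, each coefficient of $\Xi(D)$ is a universal polynomial in the integrals over $D$ of monomials in
$\omega$ and the coefficients of $x$.

For a disjoint union of $e$ copies of $D$, we obtain $\Xi(D)^e$, and each of these integrals is multiplied
by $e$. Taking the part linear in $e$ shows that $\log\Xi(D)=\int_Dy(x,\omega)$ for a universal series $y$.

The same argument applies $\C^*$-equivariantly to the family $X\times\mathbb A^1\to X$ with the input
$t$. In this case, $\Xi=J(e^z)|_{Q=0}$ and integration is division by $-z$. Thus,
$\log J(e^z)|_{Q=0}=-y(x,z)/z$, and so $\tau=y(x,0)$. The lemma follows, since $\omega=0$ in genus~1.
\end{proof}

\subsection{Proof of Proposition~\ref{mean_prp}}\label{mean_subs}

Let $\mathfrak W_{\be'}$ be the stack of prestable genus~1 curves whose components are weighted by
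effective classes with sum $\be'\ne0$, such that each rational component of weight $0$ has at least three
special points \cite{Co}. It is smooth of dimension $0$, and the smooth curves are dense in it.

Let $\fJ$ be a connected component of the stack of the following data: a prestable genus~1 curve $C$, an
automorphism $\si$ of order $r$ acting trivially on $H^0(\omega_C)$, and a weighting of $D=C/\lr\si$ that
induces a stable weighting of $C$. The stack $\fJ$ is smooth, since equivariant deformations of nodal curves
are unobstructed. The curve $D$ has genus~1, and stabilizing it defines a map
$\kappa:\fJ\to\mathfrak W_{\be'}$. An invariant map from $C$ is the same as a map from $D$. Thus, the part of
the inertia stack that contributes to $F_j^1$ is the disjoint union of the stacks
\begin{equation}\label{sector_e}
M_\fJ=\fJ\times_{\mathfrak W_{\be'}}\M_{1,0}(X,\be').
\end{equation}
The obstruction theory of $M_\fJ$ relative to $\fJ$ is pulled back from the second factor. Its virtual
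dimension is therefore $\dim\fJ+c_1(X)\cdot\be'\le\dim\fJ$.

The map $\kappa$ is proper. Indeed, a family of stable weighted curves locally admits a stable map to a
projective space, whose degrees on the components are proportional to the degrees of the weights.
So $\kappa$ is locally an open and closed part of a base change of the map
$M_\fJ\to\M_{1,0}(X,\be')$ for this projective space, and that is a map of proper stacks.

We claim that $\dim\fJ\le0$. At a general point of $\fJ$, no node of $C$ can be smoothed equivariantly.
Thus, $\dim\fJ=\sum_v(3g_v-3+n_v)$, where $v$ runs over the components of the normalization of $D$, and
$n_v$ counts the points of $v$ that are branch points or images of nodes. Call the minimal genus~1 subcurve
of $C$ its core. A component outside the core is rational, and its stabilizer fixes the node leading to the
core. So its quotient has at most one other branch point. Counting this node on both sides, the component
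contributes at most $-3+2+1=0$. If the core is smooth, $\si$ acts on it by a translation, and the core
contributes $0$. If the core is a cycle, $\si$ preserves its orientation, and each orbit of its components
contributes $-1$. This proves the claim.

It follows that only the degree 0 part of the integrand in \eqref{Kaw_e} matters, and only when
$c_1(X)\cdot\be'=0$. Virtual pullback commutes with proper pushforward \cite{Co,HW}, and
so\footnote{To avoid stacks with non-affine stabilizers, one can pull back to the universal curve over
$\mathfrak W_{\be'}$ and use the divisor equation.}
$$\deg[M_\fJ]^{\vir}=\deg(\kappa)\,N_{1,\be'}\,,$$
with $\deg\kappa=0$ unless $\kappa$ is dominant. If $\kappa$ is dominant, then by stability the general
curve $C$ is smooth, $\si$ is a translation, and the class of $C$ is $r\be'$. A smooth genus~1 curve has
$\varphi_2(r)$ connected $\Z/r$-covers, each with $r$ automorphisms. So the degrees of the dominant
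components add up to $\varphi_2(r)/r$.

On such a component, the degree 0 part of the integrand is unchanged under equivariant deformations of
$C$ together with the bundles on $D$ given by $TX$ and by the coefficients of $t$. Vector bundles on a nodal
curve extend to any deformation of it, so we may assume that $C$ is smooth. Every eigencomponent of
$T^{\vir}$ then has rank $0$, and $\Theta(T^{\vir})=1$. The trace on $\E^j$ is $1$. By \eqref{free_e} with a
point as the target and by Lemma~\ref{FM_lmm}, the trace on $\mathcal T$ is
$\Psi^r\Xi(D)=\Psi^re^{\int_{\be'}\tau}$. Summing over $r$ and $\be'$ gives the proposition.\qed

\section{Computation of genus 1 quantum K-invariants}\label{comp_sec}

\subsection{Proof of Theorems~\ref{main_thm} and~\ref{gen_thm}}

By Lemma~\ref{red_lmm} and Proposition~\ref{mean_prp}, Theorem~\ref{gen_thm} follows once we show that
$\widetilde Z$ agrees with $Z-Z|_{Q=0}$ at the roots of unity of orders $3,4,6$, and to first order at $-1$.

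Let $C$ be an elliptic curve with an automorphism $\si$ acting on its cotangent line by $\ze$, where $\ze$
has order $r\in\{3,4,6\}$. Mark all points with nontrivial stabilizer. By Lemma~\ref{red_lmm},
$\widetilde Z(\ze)$ is the part of $\tr_\si\Omega_C^\circ$ of positive degree in $Q$. The quotient $D$ is
$\P^1$ with three branch points, and
$$(s_1,s_2,s_3)=(1,1,1),\ (1,1,2),\ (1,2,3)\qquad\text{for } r=3,4,6,$$
respectively. In each case, $\eps_i=\ze^{s_i}$. By \eqref{J_e},
$\Omega_D(\al_1,\al_2,\al_3)=\lr{\al_1,\al_2,\al_3}$. Proposition~\ref{trace_prp} thus gives the first three
lines of \eqref{Z_e}.

For $\ze=-1$, take a finite cover $B\to\cM_{0,4}$ by a smooth curve, over which the universal curve $D$ has
an admissible double cover $C$ branched at the four marked points. A singular fiber of $C$ consists of two
rational curves meeting at two nodes, and the covering involution $\si$ interchanges these nodes. So
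Proposition~\ref{trace_prp} applies. Since $\omega_{C/B}$ is the pullback of $\E$, all four classes $z_i$
equal $z=c_1(\E)\ne0$. The class of a point of $\cM_{0,4}$ pulls back to $2z$. By Lemma~\ref{red_lmm},
$\widetilde Z(-e^z)$ is the part of $\tr_\si\Omega_C^\circ$ of positive degree in $Q$.

The class $\Omega_D(\al_1,\ldots,\al_4)$ is pulled back from a class on $\cM_{0,4}=\P^1$ with Euler
characteristic $\lr{\al_1,\ldots,\al_4}$. Its rank is $\{\al_1,\ldots,\al_4\}$, by restriction to a boundary
point; this is the splitting formula behind the K-theoretic WDVV equation \cite{Gi,Gi7}. Its degree is
therefore the difference of these two numbers. Since $\Psi^2$ doubles first Chern classes,
$$\ch\,\Omega_D^{(2)}=\{\cdots\}^{(2)}+4z\big(\lr{\cdots}^{(2)}-\{\cdots\}^{(2)}\big).$$
Proposition~\ref{trace_prp} now gives the last line of \eqref{Z_e}. This proves Theorem~\ref{gen_thm}.

By Givental's genus 0 mirror and reconstruction theorems \cite{Gi5,Gi8}, the series \eqref{Jhg_e} equals the
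generating function \eqref{J_e} of $X_\a$ at the input \eqref{mirmap_e}. Theorem~\ref{main_thm} thus follows
from Theorem~\ref{gen_thm} and \eqref{Popa_e}.\qed

\subsection{Proof of Corollary~\ref{cy3_crl}}

Let $X=X_\a$ be a threefold and $t=0$. Every genus 0 invariant of positive degree with an insertion of
codimension at least 2 vanishes. Indeed, as in \eqref{sector_e}, the virtual class of each component of the
inertia stack is a refined pullback of a zero-cycle $[\M_{0,0}(X,d')]^{\vir}$. It is thus supported on maps
whose images are among finitely many curves. Consequently, $J-1$ has codimension at least~2, and $S(q)$ fixes
all classes of codimension at least~2. By the string equation, $S(q)1=J(q)$.

By the theorem of Chou and Lee \cite{ChL}, conjectured in \cite{JM,GS},
$$\chi\big(X,J(q)-1\big)=\sum_{d,k\ge1}n_{0,d}\,Q^{kd}\,\mathsf b_k(q^k),\qquad
\mathsf b_k(y)=\frac{k^2-1}{1-y}+\frac3{(1-y)^2}-\frac2{(1-y)^3}\,.$$
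We will use $\mathsf b_k(0)=k^2$ and
$$\mathsf b_k(y)=\frac{k^2}{1-y}+\frac{y-y^{-1}}{(2-y-y^{-1})^2}\,,\qquad
\mathsf b_k(e^x)=\frac2{x^3}-\frac{k^2}x+\frac{k^2}2-\Big(\frac{k^2}{12}+\frac1{120}\Big)x+O(x^2).$$

Since $c_1(X)=0$, the class $\Delta_\ze$ has no component of codimension 1, and $\Psi^r$ multiplies the Euler
characteristic of a class of codimension at least 2 by $r^3$. It follows that
$v_\ze=(\Delta_\ze^0)^3(1+\xi_\ze)$, with $\xi_\ze$ of codimension at least 2. Let $r$ be the order of $\ze$.
The coefficient of $n_{0,d}Q^{kd}$ in $\chi(X,\xi_\ze)$ is $\delta_k(\ze)=\mathsf b_k(\ze^ke^{kz})$ if
$r\nmid k$. If $r\mid k$, it is
$$\delta_k(\ze)=\mathsf b_k(e^{kz})-r^3\mathsf b_{k/r}(e^{rkz})
=\frac{(1-r)k^2}2+\Big(\frac{(r^2-1)k^3}{12}+\frac{(r^4-1)k}{120}\Big)z+O(z^2).$$

Put $q=\ze e^z$. We work modulo $z$ if $r=3,4,6$, and modulo $z^2$ if $r=2$. In the latter case, there are
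four branch points, each with $s_i=1$. In all four cases, \eqref{Delta_e} gives
$\prod_i\Psi^{s_i}\Delta^0_{\eps_i}=r(1-q)$. By the string equation, the three- and four-point forms in
\eqref{Z_e} take the value $\chi(X,J(0))$ on the unit. Thus, the coefficient of $n_{0,d}Q^{kd}$ in $Z(q)$ is
$(1-q)^3W_k$, where
$$W_k=\sum_{i:\,s_i|k}s_i^3\,\delta_{k/s_i}(\ze^{s_i})+
\begin{cases}rk^2,&r\mid k,\\0,&r\nmid k.\end{cases}$$
We claim that
\begin{equation}\label{W_e}
W_k=k^2(1-q^{-k})+\frac{q^k-q^{-k}}{2-q-q^{-1}}\,.
\end{equation}

If $r=2$, both sides equal $2k^2-(k^3+k/2)z$ for odd $k$ and $(k^3+k/2)z$ for even $k$. Suppose $r>2$ and let
$y=\ze^k$. If $y=1$, then $W_k=\frac{k^2}2\big(2r-\sum_i(r-s_i)\big)$, which is $0$ by the Riemann-Hurwitz
formula. If $y\ne1$, then $\sum_{s_i|k}s_i$ is the number $2-y-y^{-1}$ of fixed points of $\si^k$. Hence
$$W_k=k^2(1-y^{-1})+\frac{y-y^{-1}}{(2-y-y^{-1})^2}\sum_{s_i|k}s_i^3\,.$$
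The last term vanishes if $y=-1$. If $y$ has order $r$, the last sum is $2-y-y^{-1}=2-\ze-\ze^{-1}$.
In the only remaining case, $r=6$ and $y$ has order 3; the sum is then $9=(2-y-y^{-1})^2$, while
$2-\ze-\ze^{-1}=1$. This proves \eqref{W_e}.

Multiplying the right-hand side of \eqref{W_e} by $(1-q)^3/(1-q^{-1})$ gives $R_k(q)$. So the coefficient of
$n_{0,d}Q^{kd}$ in $\mathcal R_j$ is the sum of the residues of
$$\frac{q^jR_k(q)}{(1-q^{-4})(1-q^{-6})}\,\frac{dq}q$$
at the roots of unity other than $1$. Since $R_k(1)=0$ and $R_k'(1)=2k$, the residue at $1$ is $k/12$. This
coefficient is therefore $\chi(\cM_{1,1},\E^j\otimes R_k(\E))-k/12$. On the other hand,
$\sum_{r|k}\varphi_2(r)=k^2$ implies that
$$\sum_{r\ge1}\frac{\varphi_2(r)}r\,\mathcal G_\a(Q^r)
=\sum_{d,k\ge1}\Big(\si_1(k)\,n_{1,d}+\frac k{12}\,n_{0,d}\Big)Q^{kd}.$$
The corollary now follows from Theorem~\ref{main_thm}.\qed

\end{document}
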